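\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title{An Algorithm-to-Mechanism Reduction with Doubly Logarithmic Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose a provider must choose which of $n$ requests to serve under a packing constraint, and has an algorithm that always finds a constant fraction of the best total value. Now let each request belong to an agent who may lie about its value. Using the algorithm only as a black box, how much of its guarantee can a truthful mechanism keep?

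Without a prior, and without further structure in the algorithm or the constraint, the known answer loses a logarithmic factor. We show that this loss is not necessary. For every downward-closed set system, any $c$-approximation algorithm yields a truthful-in-expectation mechanism with worst-case ratio $O(c^2\log\log n)$. The mechanism runs in polynomial time and accesses the constraint only through the algorithm.

An approximation guarantee says almost nothing about how an algorithm treats a single agent, whereas truthfulness is a condition on every single agent. We bridge this gap by hiding a small random set of agents, with artificially raised bids, inside an auxiliary packing problem. An entropy argument shows that these agents can essentially all be served together, which forces the algorithm to serve a genuine high bidder as well. Whether a constant loss is achievable remains open.
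\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

We begin with an optimization problem and its strategic counterpart.

\begin{problem}[Packing with known values]
\label{prob:alg}
There are $n$ agents and a family $\cF\subseteq 2^{[n]}$ of sets of agents that can be served together. The family is \emph{downward-closed}: every subset of a feasible set is feasible. Agent $i$ has value $v_i\ge 0$ for being served. The goal is to find $S\in\cF$ maximizing the welfare $v(S)=\sum_{i\in S}v_i$. We denote the maximum by $\OPT(v)$.
\end{problem}

Problem~\ref{prob:alg} includes knapsack problems, job admission, routing of requests, and combinatorial auctions with known single-minded bidders. It is often NP-hard, so suppose that we have a $c$-approximation algorithm for it. What is this algorithm worth once the values are private?

\begin{problem}[Packing with private values]
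\label{prob:mech}
The family $\cF$ is as before, but $v_i$ is known only to agent $i$. A mechanism collects bids, selects a possibly random set $S\in\cF$, and charges payments. Bidding $v_i$ must maximize the expected utility of agent $i$, whatever the others bid. The goal is to approximate $\OPT(v)$ on every profile $v$. No distribution over values is given.
\end{problem}

For $c=1$, the VCG mechanism solves Problem~\ref{prob:mech}. For $c>1$ the algorithm need not be monotone, and then no payments make it truthful. The general remedy is to discard all bids below a threshold and treat the remaining bids as equal. This idea underlies the reduction of Babaioff, Lavi and Pavlov~\cite{BLP09}, which loses a factor logarithmic in the ratio of the largest value to the smallest. Drawing the threshold at random from the $O(\log n)$ scales just below the highest bid gives the standard ratio $O(c\log n)$.

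\begin{question}
\label{que:main}
Must a prior-free black-box reduction from Problem~\ref{prob:mech} to Problem~\ref{prob:alg} lose a logarithmic factor?
\end{question}

Whether incentives make approximation harder has been a central concern since the work of Nisan and Ronen~\cite{NR01}. Chawla, Immorlica and Lucier~\cite{CIL12} proved that without downward closure, black-box reductions lose a polynomial factor. Suksompong~\cite{Suk17} took up the downward-closed case and obtained constant loss for special sets of values. For unrestricted values, the logarithmic bound is, to our knowledge, the best in the literature.

\paragraph{Overview of contribution.}
We answer Question~\ref{que:main} in the negative. The loss in terms of $n$ can be reduced exponentially, to $O(\log\log n)$, for all downward-closed families and all approximation algorithms.

\subsection{Challenges and Impossibilities}
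\label{sec:challenges}

\paragraph{An impossibility without downward closure.}
For general single-parameter constraints, every polynomial-time black-box reduction to truthfulness in expectation degrades the approximation ratio of some algorithm by a factor $n^{\Omega(1)}$~\cite{CIL12}. A positive result must therefore use the freedom to drop agents.

\paragraph{Challenge: the guarantee ignores single agents.}
That freedom gives an immediate way to enforce monotonicity: serve an agent only if the algorithm would also serve it at every higher bid. We call this \emph{ironing}. Applied directly, it can destroy all welfare.

\begin{observation}
\label{obs:iron}
There is an algorithm with ratio $1+O(1/n)$ whose ironed version serves nobody on the profile $(1,\dots,1)$.
\end{observation}

Indeed, let all sets be feasible. The algorithm serves everybody, except that when one agent bids $2$ and all others bid $1$, it omits the agent who bids $2$. The omission is too small to affect the approximation guarantee.

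\paragraph{Challenge: repairs feed back.}
One could instead help the high bidder, by finding a lower bid at which it is served and submitting that bid on its behalf. This has to be done for all agents at once. But the bid chosen for agent $k$ then depends on the bid of agent $i$, and an adversarial algorithm can use this dependence to single out $i$ again.

\paragraph{Challenge: promises made from a sample may conflict.}
The usual way to remove such dependence is to set aside a random sample of the agents and base all decisions on it. We can test whether an agent outside the sample would be served if it alone were added to the sample. However, different agents may pass this test as members of different solutions. There is then no reason why many of them can be served together.

\subsection{Our Results}

\begin{theorem}
\label{thm:main}
There is a randomized polynomial-time mechanism with the following property. Given oracle access to a $c$-approximation algorithm for Problem~\ref{prob:alg} on any downward-closed family, it is truthful in expectation and ex post individually rational, always serves a feasible set, and on every profile $v$ has expected welfare at least
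\[
\frac{\OPT(v)}{O(c^2\log\log n)}.
\]
\end{theorem}

Thus every downward-closed problem with a constant-factor approximation has a truthful-in-expectation $O(\log\log n)$-approximation. Truthfulness is exact: sampling errors affect only the welfare. Table~\ref{tab:results} compares the theorem with earlier reductions.

Two limitations should be stated. We do not obtain a constant loss, and we do not prove that $\log\log n$ is necessary. Also, our ratio is quadratic in $c$, so it improves on $O(c\log n)$ only when $c=o(\log n/\log\log n)$.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
\textbf{Additional assumption} & \textbf{Ratio} & \textbf{Reference}\\
\midrule
The algorithm verifies an integrality gap $c$ & $c$ & \cite{LS11}\\
The algorithm is an FPTAS & $1+\varepsilon$ & \cite{DR14}\\
The constraint is symmetric & $(1+\varepsilon)c$ & \cite{HWZ11}\\
$O(1)$ possible values, all close or all $\Omega(n)$ apart & $O(c)$ & \cite{Suk17}\\
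None & $O(c\log n)$ & thresholds; see \cite{BLP09}\\
None & $O(c^2\log\log n)$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Prior-free reductions from truthful mechanisms to $c$-approximation algorithms in downward-closed settings.}
\label{tab:results}
\end{table}

\subsection{Related Work}

\paragraph{Prior-free reductions.}
The closest works are those of Babaioff et al.~\cite{BLP09} and Suksompong~\cite{Suk17}. Suksompong also proves impossibility results for preserving the algorithm's own welfare on every input, which is more demanding than preserving its worst-case ratio. His algorithms are defined only on a given set of values, whereas ours, as in Problem~\ref{prob:alg}, accept all nonnegative weights. Lossless reductions are known for structured algorithms~\cite{BKV11,LS11,DR14} and for symmetric problems~\cite{HWZ11}, the latter improving on a logarithmic loss~\cite{GKW10}. Pass and Seth~\cite{PS14} extend the impossibility of~\cite{CIL12} to reductions that can access the feasibility constraint, under cryptographic assumptions.

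\paragraph{Reductions with priors.}
With independent priors, any algorithm can be made Bayesian incentive compatible with almost no loss of expected welfare~\cite{HL10,DHKN21}. Lower bounds with priors, including bounds for dominant-strategy reductions, appear in~\cite{GLT19,QLB26}. The benchmark there is the algorithm's expected welfare under the prior. Ours is the optimum on each individual profile.

\paragraph{Simple auctions.}
A separate literature asks how much welfare is lost in downward-closed settings by clock auctions~\cite{FGGS22} and by obviously strategyproof mechanisms~\cite{OSP26}. There the loss comes from the auction format. Here it comes from having only approximate access to the constraint.

\paragraph{Sources of the tools.}
Randomly lowering bids is used by Babaioff, Kleinberg and Slivkins~\cite{BKS15} to compute payments. Restoring monotonicity by lowering function values is studied in~\cite{GLT20}, and basing offers on a random sample of bidders goes back to competitive auctions~\cite{GHKSW06}. Claim~\ref{claim:pack} is a version of the known conversion of approximation oracles into fractional packings~\cite{CV02,JMS03,LS11}, which we prove using online gradient descent~\cite{Zin03}. Claim~\ref{claim:entropy} follows the entropy proof of Chang's inequality by Impagliazzo, Moore and Russell~\cite{IMR14}.

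\subsection{Organization}
Section~\ref{sec:prelim} fixes the model and Section~\ref{sec:overview} explains the approach. Section~\ref{sec:iron} reduces the theorem to the design of a \emph{base rule} that survives ironing. Sections~\ref{sec:near} and~\ref{sec:far} construct the two halves of this rule and prove Theorem~\ref{thm:main}. Section~\ref{sec:discussion} lists open problems. Appendix~\ref{app:proofs} proves two auxiliary claims.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{The oracle.}
For every rational $v\ge0$, a deterministic oracle $A$ returns a set $A(v)\in\cF$ with $v(A(v))\ge\OPT(v)/c$. The bound $c$ is known, and we round it up to an integer. We assume that every singleton is feasible. This is without loss of generality, since $\{i\}\in\cF$ if and only if $A$ serves $i$ on the $i$-th unit vector. Serving the highest bidder is a truthful $n$-approximation, so we also assume $n\ge4$ and $c\le n$.

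Let $\cP$ be the convex hull of the indicator vectors of the sets in $\cF$. If $0\le x\le x'$ and $x'\in\cP$, then $x\in\cP$. We write $z^+=\max\{z,0\}$, and all logarithms are binary.

\paragraph{Truthfulness.}
We use the following standard fact.

\begin{prop}[Myerson~\cite{Mye81}]
\label{prop:myerson}
Fix the other bids, and let $X_i(z)$ be the probability that agent $i$ is served when bidding $z$. Suppose that $X_i$ is nondecreasing. If the agent pays $z-\frac{1}{X_i(z)}\int_0^zX_i(t)\,dt$ when served and nothing otherwise, then truthful bidding maximizes its expected utility, and its payment lies in $[0,z]$.
\end{prop}

\paragraph{Parameters.}
Set
\begin{gather*}
L=\lceil\log n\rceil+1,\qquad R=\lceil\log L\rceil+1,\qquad M=2^{11}RL^2,\\
w=\lceil\log(2^{12}cRLM)\rceil,\qquad \Gamma=36\max\{w,cR\}.
\end{gather*}
Then $3\le R\le L$ and $L,n\le2^{L-1}$. In particular,
\begin{equation}
\label{eq:params}
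RLn\le2^{3L-3},\qquad \log(M+2)\le 9+3L\le 6L,\qquad \Gamma=O(c\log\log n).
\end{equation}

\paragraph{Levels.}
A \emph{level profile} is a vector $\ell\in\{0,\dots,L\}^n$. Level $s\ge1$ has value $\val(s)=2^s$, and $\val(0)=0$. We write $\OPT_\ell$ for the optimum under these values. We write $A[\ell]$ for the oracle's answer on these values, with the agents of level $0$ removed. The profile $(h,\ell_{-i})$ is obtained by moving agent $i$ to level $h$.

\begin{definition}[Base rule]
\label{def:base}
A \emph{base rule} maps a level profile $\ell$ and a random seed, drawn independently of $\ell$, to a feasible set containing no agent of level $0$. Let $b_i(\ell)$ be the probability that it serves $i$. Its \emph{ironed probabilities} are
\[
\underline b_i(\ell)=\min_{\ell_i\le h\le L}b_i(h,\ell_{-i}).
\]
\end{definition}

All our random choices have explicit rational probabilities, and we assume that they can be sampled exactly.

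\section{Overview of Techniques}
\label{sec:overview}

\subsection{A Two-Phase Framework}

\paragraph{Ironing phase.}
Any base rule can be ironed in polynomial time, which gives an exactly truthful mechanism. This phase also reduces arbitrary bids to $L=O(\log n)$ levels. It remains to find a base rule whose ironed probabilities retain enough welfare.

\paragraph{Base phase.}
Let $Y_i(s)$ be the probability that the oracle serves agent $i$ at level $s$ in a suitably randomized profile. The function $Y_i$ need not be monotone, but the oracle's guarantee shows that these probabilities account for an $\Omega(1/c)$ fraction of the optimum. Our goal is that, for most pairs $(i,s)$ weighted by value, agent $i$ is served with probability about $Y_i(s)/\Gamma$ at \emph{every} level $h\ge s$.

Nearby levels, those with $h<s+w$, are easy. We lower every agent by a random number of levels, so that an agent at level $h$ is presented at level $s$ with probability $\Omega(1/w)$. Using this method for all levels would cost a factor $L$.

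\subsection{Main Technical Contribution: Distant Levels}

For distant levels, we set aside about half of the agents as a sample. Each remaining agent, called a \emph{client}, receives a fractional \emph{demand}, computed from the sample and its own level. We then use the oracle to satisfy as much demand as possible, weighted by value. The demands may be far from feasible, and the oracle could choose to refuse exactly the client that we care about.

\paragraph{Probes.}
To prevent this, we add a few \emph{probes}. A probe is an agent who pretends to be a client of a much higher level, and who takes part only if the resulting demand is justified by its own level. Demands of other agents depend neither on probes nor on clients. Hence the oracle sees the same input whether an agent is a probe pretending to have level $h$ or a client who really has level $h$.

The probes are raised by at least $w$ levels, so their total weight far exceeds that of the clients. If their demands are jointly feasible, a good packing must satisfy almost all of them. By indistinguishability, it also satisfies a client who really makes such a bid.

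\paragraph{Why the probes fit together.}
We split the sample into $M$ random groups and let the probes form one more group. Demands are averages over runs of the oracle on half of the groups. Conditioning on an event of probability $1/\mathrm{poly}(n)$ can substantially bias the presence of only $O(\log n)$ groups. The probe group is exchangeable with the others, so it is unlikely to be one of them. We can therefore insert all probes into the runs together, and most of them keep a constant fraction of their chance of being served. These runs certify feasibility.

The argument needs $M$ to be polylogarithmic in $n$, and the factor $2^w$ must make up for the probes being a $\Theta(1/M)$ fraction of the agents. This is the origin of the term $\log\log n$.

\section{Ironing Phase}
\label{sec:iron}

\begin{lemma}
\label{lem:iron}
Let $\Phi\ge2$. Suppose that a polynomial-time base rule $B$ satisfies, for every level profile $\ell$,
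\begin{equation}
\label{eq:goal}
\sum_i\val(\ell_i)\,\underline b_i(\ell)\ge\frac{\OPT_\ell}{\Phi}-\frac{2^L}{4}.
\end{equation}
Then there is a polynomial-time mechanism that always serves a feasible set, is truthful in expectation and ex post individually rational, and has approximation ratio $4\Phi$.
\end{lemma}

\begin{algorithm}[hbt]
\caption{Ironing a Base Rule}
\label{alg:iron}
\begin{algorithmic}[1]
\Require Bids $v$ and a base rule $B$.
\State Draw $Q=(2nL)^2$ independent seeds $\sigma_1,\dots,\sigma_Q$ for $B$.
\State Let $i^*$ be the highest bidder, breaking ties by index, and let $\tau=v_{i^*}$.
\State Set $\ell_i=\max\{0,L+\lfloor\log(v_i/\tau)\rfloor\}$ if $i\ne i^*$ and $v_i>0$, and $\ell_i=0$ otherwise.
\State For all $i$ and $h$, let $\hat b_i(h)$ be the fraction of the seeds on which $B$ serves $i$ at $(h,\ell_{-i})$.
\State Set $x_i=\min_{\ell_i\le h\le L}\hat b_i(h)$ for all $i$.
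\State With probability $1/2$, \Return $\{i^*\}$.
\State Otherwise choose $q\in[Q]$ uniformly and let $S=B(\ell;\sigma_q)$.
\State Keep each $i\in S$ with probability $x_i/\hat b_i(\ell_i)$, and \Return the kept agents.
\end{algorithmic}
\end{algorithm}

\begin{proof}
We use Algorithm~\ref{alg:iron}. Its output is feasible by downward closure. Given the seeds, it serves $i^*$ with probability $1/2$ and every other agent $i$ with probability $x_i/2$.

\emph{Truthfulness.} Fix the seeds, an agent $i$ and the other bids. As long as $i$ is not the highest bidder, $\tau$ and $\ell_{-i}$ do not depend on its bid, and neither does the function $\hat b_i$. The level $\ell_i$ is nondecreasing in the bid, and so is $x_i/2\le1/2$. Once $i$ is the highest bidder, it remains so at all higher bids and is served with probability $1/2$.

Thus its service probability is a nondecreasing step function with at most $L+2$ pieces. This function is computable in polynomial time, and we charge the payments of Proposition~\ref{prop:myerson}. The mechanism is truthful in expectation for every choice of seeds, and hence overall.

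\emph{Welfare.} We have $\E|\hat b_i(h)-b_i(h,\ell_{-i})|\le1/(2\sqrt Q)$. For $\ell_i\ge1$ the minimum defining $x_i$ has at most $L$ terms, so
\[
\E[x_i]\ge\underline b_i(\ell)-\frac{L}{2\sqrt Q}=\underline b_i(\ell)-\frac1{4n}.
\]
Since $v_i\ge\tau2^{-L}\val(\ell_i)$ and $\val(\ell_i)\le2^L$, Eq.~\eqref{eq:goal} shows that the expected welfare is at least
\begin{equation}
\label{eq:welfare}
\frac\tau2+\frac{\tau2^{-L}}2\left(\frac{\OPT_\ell}{\Phi}-\frac{2^L}{2}\right)=\frac\tau4+\frac{\tau2^{-L}\OPT_\ell}{2\Phi}.
\end{equation}
On the other hand, an agent of positive level has $v_i\le2\tau2^{-L}\val(\ell_i)$. An agent $i\ne i^*$ of level $0$ has $v_i\le2\tau2^{-L}\le\tau/n$. Therefore $\OPT(v)\le2\tau+2\tau2^{-L}\OPT_\ell$, which is at most $4\Phi$ times the right-hand side of Eq.~\eqref{eq:welfare}.
\end{proof}

\section{Base Phase: Nearby Levels}
\label{sec:near}

Fix a level profile $\ell$ for the rest of the analysis. Both halves of the base rule use the following random variables, which are independent of each other and across agents.

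\begin{itemize}
\item \textbf{Lowering.} The variable $J_i$ is, with probability $1/3$ each, equal to $0$, uniform on $\{0,\dots,w-1\}$, or uniform on $\{0,\dots,L-1\}$. Let $\kappa(j)=\Pr[J_i=j]$ and $u_i=(\ell_i-J_i)^+$.
\item \textbf{Roles.} With probability $1/2$, agent $i$ is a \emph{client}. Otherwise it joins a uniformly random group among $0,1,\dots,M$. The members of group $0$ are the \emph{probes}, and groups $1,\dots,M$ form the \emph{sample}.
\end{itemize}

For a set $T$ of groups, let $u^T$ be the profile that agrees with $u$ on the members of these groups and is $0$ elsewhere. Let $\cT$ be the family of $(M/2)$-element subsets of $\{0,\dots,M\}$. For each fixed $T\in\cT$, the agents belong to the groups in $T$ independently, each with probability
\[
p=\frac{M}{4(M+1)}\ge\frac16.
\]
In particular, the distribution of $u^T$ is the same for all $T\in\cT$, and its coordinates are independent. For $1\le s\le L$, define
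\[
Y_i(s)=\Pr\big[i\in A[s,u^T_{-i}]\big],\qquad
\Lambda=\sum_i\sum_{s=1}^{\ell_i}\kappa(\ell_i-s)\,2^s\,Y_i(s).
\]
The function $Y_i$ depends only on $\ell_{-i}$.

The \emph{resampling rule} serves $A[u^T]$ for a fixed $T\in\cT$. Let $b^{\mathrm{res}}_i$ denote its service probabilities.

\begin{lemma}
\label{lem:near}
The following hold for every agent $i$ and every level $h\ge1$.
\begin{enumerate}
\item[(a)] If $1\le s\le h<s+w$, then $b^{\mathrm{res}}_i(h,\ell_{-i})\ge Y_i(s)/(18w)$.
\item[(b)] $b^{\mathrm{res}}_i(h,\ell_{-i})\ge\frac1{18L}\sum_{s=1}^hY_i(s)$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(c)] $\sum_i\val(\ell_i)\sum_{s=1}^{\ell_i}Y_i(s)\le18L\cdot\OPT_\ell$, and
\item[(d)] $\Lambda\ge\OPT_\ell/(3c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By independence of the coordinates of $u^T$,
\[
b^{\mathrm{res}}_i(h,\ell_{-i})=p\sum_{s=1}^h\kappa(h-s)\,Y_i(s).
\]
Parts (a) and (b) follow, since $\kappa(j)\ge1/(3w)$ for $0\le j<w$ and $\kappa(j)\ge1/(3L)$ for $0\le j<L$. The rule serves a feasible set, so $\sum_i\val(\ell_i)\,b^{\mathrm{res}}_i(\ell)\le\OPT_\ell$. Together with (b), this gives (c).

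For (d), the expected value of $A[u^T]$ under the profile $u^T$ is $p\Lambda$, and it is at least $\E[\OPT_{u^T}]/c$. Each member of an optimal set for $\ell$ keeps its level in $u^T$ with probability at least $p\kappa(0)\ge p/3$. Hence $\E[\OPT_{u^T}]\ge p\,\OPT_\ell/3$.
\end{proof}

\section{Base Phase: Distant Levels}
\label{sec:far}

In this section we construct the second half of the base rule and complete the proof of Theorem~\ref{thm:main}.

\subsection{The Packing Rule}

We need a procedure that satisfies fractional demands. It loses a factor $c$ in capacity but only an additive constant in weight. The proof is in Appendix~\ref{app:proofs}.

\begin{claim}
\label{claim:pack}
Given rational weights $\omega\in[0,2^L]^n$ and demands $d\in[0,1]^n$, a deterministic polynomial-time procedure $\textsc{Pack}(\omega,d)$ computes a list of $c^2n^24^L$ feasible sets with the following property. Let $m_i$ be the fraction of the sets that contain $i$, and let $z_i=\min\{d_i,c\,m_i\}$. Then, for every $x\in\cP$ with $x\le d$,
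\begin{equation}
\label{eq:pack}
\sum_i\omega_i(d_i-z_i)\le\sum_i\omega_i(d_i-x_i)+1.
\end{equation}
\end{claim}

Demands are estimated from the sample. Draw $K=2^{6L}$ independent uniformly random $(M/2)$-element subsets $T_1,\dots,T_K$ of $\{1,\dots,M\}$. For levels $s,h\ge1$, let
\begin{equation}
\label{eq:estimates}
y_i(s)=\frac1K\sum_{t=1}^K\one\big[i\in A[s,u^{T_t}_{-i}]\big],\qquad
\bar y_i(h)=\max_{1\le s\le h}y_i(s),\qquad
d_i(h,r)=\frac{\bar y_i(h)}{4\cdot2^r}.
\end{equation}
These quantities do not depend on the level, role or lowering of agent $i$ itself, and $\E[y_i(s)]=Y_i(s)$. Algorithm~\ref{alg:pack} gives the rule. The parameter $r$ guesses the factor by which $\bar y_i(h)$ exceeds the probability that we want to protect.

\begin{algorithm}[hbt]
\caption{The Packing Rule}
\label{alg:pack}
\begin{algorithmic}[1]
\Require A level profile $\ell$.
\State Draw the lowerings, the roles and $T_1,\dots,T_K$, and compute the quantities in Eq.~\eqref{eq:estimates}.
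\State Draw $r$ uniformly from $\{0,\dots,R-1\}$.
\State For each agent $i$, independently draw $Z_i$ with $\Pr[Z_i=j]=2^{w-j-1}$ for integers $j\ge w$.
\State Every client $i$ with $\ell_i\ge1$ \emph{enters} at level $h_i=\ell_i$.
\State A probe $i$ \emph{enters} at level $h_i=u_i+Z_i$ if $u_i\ge1$, $h_i\le L$ and $4d_i(h_i,r)\le y_i(u_i)$.
\State Give each entering agent weight $\omega_i=2^{h_i}$ and demand $d_i=d_i(h_i,r)$. Set $\omega_i=d_i=0$ for all other agents.
\State Choose a uniformly random set $S$ from the list $\textsc{Pack}(\omega,d)$.
\State \Return the entering clients in $S$.
\end{algorithmic}
\end{algorithm}

Fix an agent $i$. Let $\xi_i$ consist of the sets $T_1,\dots,T_K$ and the variables $(J_k,Z_k,\text{role of }k)$ of all agents $k\ne i$. Suppose that $i$ is a client or a probe. Then $u_i^{T_t}=0$ for all $t$, so the weights and demands of the other agents are determined by $\ell_{-i}$, $\xi_i$ and $r$. This proves the following.

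\begin{observation}[Indistinguishability]
\label{obs:blind}
Given $\ell_{-i}$, $\xi_i$ and $r$, the input to $\textsc{Pack}$ is the same whether agent $i$ enters at level $h$ as a client or as a probe.
\end{observation}

Let $z_i(h,r)$ be the value $z_i$ from Claim~\ref{claim:pack} on this input. It is a function of $\ell_{-i}$ and $\xi_i$. An agent is a client with probability $1/2$, and $m_i\ge z_i/c$. Hence the service probabilities of the packing rule satisfy, for all $h\ge1$,
\begin{equation}
\label{eq:bpack}
b^{\mathrm{pack}}_i(h,\ell_{-i})\ge\frac1{2cR}\sum_{r=0}^{R-1}\E[z_i(h,r)].
\end{equation}

\begin{definition}[Shortfall]
For levels $1\le s\le h$, let
\[
D_i(s,h,r)=\big(d_i(h,r)-z_i(h,r)\big)\cdot\one\big[4d_i(h,r)\le y_i(s)\big]\ \ge0.
\]
The \emph{shortfall} of the pair $(i,s)$ is $\Delta_i(s)=\sum_{r=0}^{R-1}\sum_{h=s+w}^{L}\E[D_i(s,h,r)]$.
\end{definition}

The shortfall is summed over all distant levels, so it also bounds the loss at the worst one. The main lemma says that it is small on average.

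\begin{lemma}
\label{lem:shortfall}
$\displaystyle\sum_i\sum_{s=1}^{\ell_i}\kappa(\ell_i-s)\,2^s\,\Delta_i(s)\le\frac{\Lambda+2^L}{16}$.
\end{lemma}

We prove the lemma in Section~\ref{sec:shortfall}, after showing that the probes' demands are nearly feasible.

\subsection{Serving the Probes Together}

Let $a_i(s)$ be the fraction of the sets $T\in\cT$ with $0\in T$ for which $i\in A[s,u^T_{-i}]$. Like $y_i(s)$, this is a function of $\ell_{-i}$ and $\xi_i$. The difference is that the runs now include the probes.

\begin{claim}
\label{claim:witness}
In every outcome, the vector with entry $a_i(u_i)$ for each probe $i$ with $u_i\ge1$, and entry $0$ elsewhere, belongs to $\cP$.
\end{claim}

\begin{proof}
If $i$ is a probe and $0\in T$, then $(u_i,u^T_{-i})=u^T$. So the vector is dominated by the average of the indicator vectors of the feasible sets $A[u^T]$, taken over all $T\in\cT$ with $0\in T$.
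\end{proof}

To compare $a_i$ with $y_i$, we use the following claim, proved in Appendix~\ref{app:proofs}.

\begin{claim}
\label{claim:entropy}
Let $F:\cT\to\{0,1\}$ have average $\mu$. For $g\in\{0,\dots,M\}$, let $\alpha_g$ and $\beta_g$ be the averages of $F$ over the sets that contain $g$ and over the sets that do not, respectively. Then
\[
\frac1{M+1}\sum_{g=0}^M(\beta_g-4\alpha_g)^+\le\frac{\mu}{8RL}+2^{-3L}.
\]
\end{claim}

\begin{lemma}
\label{lem:stable}
For every agent $i$ and level $s\ge1$,
\[
\E\big[(y_i(s)-4a_i(s))^+\big]\le\frac{Y_i(s)}{8RL}+2^{1-3L}.
\]
\end{lemma}

\begin{proof}
Apply Claim~\ref{claim:entropy} to the random function $F(T)=\one[i\in A[s,u^T_{-i}]]$. Then $\alpha_0=a_i(s)$ and $\E[\mu]=Y_i(s)$. The distribution of $F$ is invariant under permutations of the names of the $M+1$ groups. Therefore $\E[(\beta_g-4\alpha_g)^+]$ is the same for all $g$, and the claim gives
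\[
\E\big[(\beta_0-4a_i(s))^+\big]\le\frac{Y_i(s)}{8RL}+2^{-3L}.
\]
Given $F$, the estimate $y_i(s)$ is an average of $K$ independent Bernoulli variables with mean $\beta_0$. Thus $\E|y_i(s)-\beta_0|\le1/(2\sqrt K)\le2^{-3L}$, and the lemma follows.
\end{proof}

\subsection{Bounding the Shortfall}
\label{sec:shortfall}

\begin{proof}[Proof of Lemma~\ref{lem:shortfall}]
The lemma is trivial if all levels are $0$, so assume $\OPT_\ell\ge2$. Fix $r$, and consider one outcome of Algorithm~\ref{alg:pack}. Set $x_i=\min\{d_i,a_i(u_i)\}$ for entering probes and $x_i=0$ for all other agents. Then $x\le d$, and $x\in\cP$ by Claim~\ref{claim:witness}. All terms on the left of Eq.~\eqref{eq:pack} are nonnegative, so we may keep only those of the probes. An entering probe has $d_i\le y_i(u_i)/4$, and therefore
\begin{equation}
\label{eq:pointwise}
\sum_{\substack{\text{entering}\\\text{probes }i}}\omega_i(d_i-z_i)
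\le\Bigg(1+\sum_{\text{clients }i}\omega_id_i\Bigg)
+\frac14\sum_{\substack{\text{entering}\\\text{probes }i}}\omega_i\big(y_i(u_i)-4a_i(u_i)\big)^+.
\end{equation}
We take the expectation of each of the three terms.

\emph{The probes' unsatisfied weight.} Let $1\le s\le\ell_i$ and $s+w\le h\le L$. The event that $i$ is a probe with $u_i=s$ and $Z_i=h-s$ is independent of $\xi_i$. Its probability, multiplied by the weight $2^h$, equals
\begin{equation}
\label{eq:mass}
\frac{\kappa(\ell_i-s)\,2^{w-(h-s)-1}}{2(M+1)}\cdot2^h=\theta\,\kappa(\ell_i-s)\,2^s,
\qquad\text{where }\theta=\frac{2^w}{4(M+1)}.
\end{equation}
On this event, $i$ enters exactly when $4d_i(h,r)\le y_i(s)$. By Observation~\ref{obs:blind}, it then has $z_i=z_i(h,r)$. The left side of Eq.~\eqref{eq:pointwise} thus has expectation $\theta\,W_r$, where
\[
W_r=\sum_i\sum_{s=1}^{\ell_i}\kappa(\ell_i-s)\,2^s\sum_{h=s+w}^L\E[D_i(s,h,r)].
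\]

\emph{The clients' weight.} For $\ell_i\ge1$ we have $\E[\bar y_i(\ell_i)]\le\sum_{s=1}^{\ell_i}Y_i(s)$. By Lemma~\ref{lem:near}(c) and (d), the first term on the right has expectation at most
\[
1+\frac18\sum_i\val(\ell_i)\sum_{s=1}^{\ell_i}Y_i(s)\le1+\frac{9L}4\OPT_\ell\le3L\cdot\OPT_\ell\le9cL\Lambda.
\]
The choice of $w$ gives $\theta\ge2^w/(8M)\ge2^9cRL$. So this expectation is at most $\theta\Lambda/(32R)$.

\emph{The infeasible part of the probes' demands.} For each pair $(i,s)$ there are at most $L$ choices of $h$. By Eq.~\eqref{eq:mass} and Lemma~\ref{lem:stable}, the last term has expectation at most
\[
\frac{\theta L}4\sum_i\sum_{s=1}^{\ell_i}\kappa(\ell_i-s)\,2^s\left(\frac{Y_i(s)}{8RL}+2^{1-3L}\right)
\le\theta\left(\frac{\Lambda}{32R}+Ln\,2^L\,2^{-1-3L}\right)
\le\theta\left(\frac{\Lambda}{32R}+\frac{2^L}{16R}\right).
\]
The first inequality uses $\sum_s\kappa(\ell_i-s)2^s\le2^L$, and the second uses Eq.~\eqref{eq:params}.

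Combining the three estimates gives $W_r\le(\Lambda+2^L)/(16R)$. Summing over the $R$ values of $r$ proves the lemma.
\end{proof}

\subsection{Combining the Rules}

Our base rule runs the resampling rule or the packing rule, each with probability $1/2$. Thus $b_i=(b^{\mathrm{res}}_i+b^{\mathrm{pack}}_i)/2$.

\begin{lemma}
\label{lem:protect}
For every agent $i$ and all levels $1\le s\le h\le L$,
\[
b_i(h,\ell_{-i})\ge\frac1\Gamma\left(\frac{Y_i(s)}8-\Delta_i(s)\right).
\]
\end{lemma}

\begin{proof}
If $h<s+w$, Lemma~\ref{lem:near}(a) gives $b_i(h,\ell_{-i})\ge Y_i(s)/(36w)\ge Y_i(s)/\Gamma$, which suffices.

Suppose that $h\ge s+w$. We first show that in every outcome,
\begin{equation}
\label{eq:cover}
\frac{\bar y_i(h)}L+\sum_{r=0}^{R-1}z_i(h,r)\ge\frac{y_i(s)}8-\sum_{r=0}^{R-1}D_i(s,h,r).
\end{equation}
This is clear if $y_i(s)=0$. Otherwise, let $r^*$ be the least nonnegative integer with $2^{-r^*}\bar y_i(h)\le y_i(s)$. Since $\bar y_i(h)\ge y_i(s)$, minimality gives $2^{-r^*}\bar y_i(h)\ge y_i(s)/2$. There are two cases.
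\begin{itemize}
\item If $r^*\le R-1$, then $z_i(h,r^*)=d_i(h,r^*)-D_i(s,h,r^*)\ge y_i(s)/8-D_i(s,h,r^*)$.
\item If $r^*\ge R$, then $\bar y_i(h)>2^{R-1}y_i(s)\ge L\,y_i(s)$.
\end{itemize}
In both cases Eq.~\eqref{eq:cover} holds, because all terms $z_i$ and $D_i$ are nonnegative.

Now Lemma~\ref{lem:near}(b) gives $b^{\mathrm{res}}_i(h,\ell_{-i})\ge\E[\bar y_i(h)]/(18L)$. Together with Eq.~\eqref{eq:bpack} and $\Gamma\ge36cR$, this yields
\[
b_i(h,\ell_{-i})\ge\frac1\Gamma\,\E\left[\frac{\bar y_i(h)}L+\sum_{r=0}^{R-1}z_i(h,r)\right].
\]
The lemma follows by taking expectations in Eq.~\eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:protect} holds for every $h\ge s$. Hence, for all $1\le s\le\ell_i$,
\[
\underline b_i(\ell)\ge\frac1\Gamma\left(\frac{Y_i(s)}8-\Delta_i(s)\right).
\]
Since $\val(\ell_i)\ge\sum_{s=1}^{\ell_i}\kappa(\ell_i-s)2^s$ and $\underline b_i(\ell)\ge0$, we obtain
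\begin{align*}
\sum_i\val(\ell_i)\,\underline b_i(\ell)
&\ge\frac1\Gamma\sum_i\sum_{s=1}^{\ell_i}\kappa(\ell_i-s)\,2^s\left(\frac{Y_i(s)}8-\Delta_i(s)\right)\\
&\ge\frac1\Gamma\left(\frac\Lambda8-\frac{\Lambda+2^L}{16}\right)
\ge\frac{\OPT_\ell}{48c\Gamma}-\frac{2^L}4.
\end{align*}
The second inequality is Lemma~\ref{lem:shortfall}, and the third uses Lemma~\ref{lem:near}(d).

Both rules serve feasible sets that contain no agent of level $0$. Their random choices, including the position chosen in the list returned by $\textsc{Pack}$, can be drawn in advance without knowing $\ell$. The packing rule makes at most $nLK+c^2n^24^L$ oracle calls, which is polynomial because $2^L<4n$. The quantities $a_i(s)$ appear only in the analysis.

We may therefore apply Lemma~\ref{lem:iron} with $\Phi=48c\Gamma$. The resulting ratio is $192c\Gamma=O(c^2\log\log n)$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

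We have shown that in downward-closed single-parameter settings, an approximation algorithm can be made truthful in expectation at a doubly logarithmic loss, with no prior and no access to the constraint beyond the algorithm itself. Several questions remain.
\begin{itemize}
\item Is a constant loss possible? In our proof the factor $\log\log n$ arises twice: from the window of $w$ nearby levels, and from the $R$ guesses for the size of a demand.
\item Can the dependence on $c$ be made linear? We pay $c$ once to find a good solution and once more to pack the probes.
\item Does a similar bound hold for covering problems, where the mechanism must buy a feasible set? Our use of a sample relies on the freedom to leave agents unserved.
\end{itemize}

\appendix

\section{Missing Proofs from Section~\ref{sec:far}}
\label{app:proofs}

\begin{proof}[Proof of Claim~\ref{claim:pack}]
Let $H=c^2n^24^L$ and $\eta=1/(c^2n)$. We maintain a price vector $q^t$ in the box $\mathcal B=\prod_i[0,\omega_i]$, starting from $q^1=0$. For $t=1,\dots,H$, set
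\[
S_t=A(q^t),\qquad \gamma^t=c\,\one_{S_t}-d,
\]
and let $q^{t+1}$ be $q^t-\eta\gamma^t$ with each coordinate clipped to $[0,\omega_i]$. The procedure returns $S_1,\dots,S_H$. All numbers have polynomial bit length.

Define the affine function $f_t(q)=(\omega-q)\cdot d+c\,q(S_t)$, whose gradient is $\gamma^t$. Let $x\in\cP$ with $x\le d$. The oracle's guarantee gives $c\,q^t(S_t)\ge\OPT(q^t)\ge q^t\cdot x$. Since $q^t\le\omega$,
\begin{equation}
\label{eq:flower}
f_t(q^t)\ge(\omega-q^t)\cdot x+q^t\cdot x=\omega\cdot x.
\end{equation}

Fix $q\in\mathcal B$. Clipping does not increase the Euclidean distance to $q$, and $\|\gamma^t\|^2\le c^2n$. Hence
\[
\|q^{t+1}-q\|^2\le\|q^t-q\|^2-2\eta\big(f_t(q^t)-f_t(q)\big)+\eta^2c^2n.
\]
Summing over $t$ and using $\|q^1-q\|^2\le n4^L$, we get
\begin{equation}
\label{eq:regret}
\frac1H\sum_{t=1}^H\big(f_t(q^t)-f_t(q)\big)\le\frac{n4^L}{2\eta H}+\frac{\eta c^2n}2=1.
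\end{equation}
Now choose $q_i=\omega_i$ if $c\,m_i<d_i$ and $q_i=0$ otherwise. For this choice, $\frac1H\sum_tf_t(q)=\omega\cdot z$. Eqs.~\eqref{eq:flower} and~\eqref{eq:regret} give $\omega\cdot z\ge\omega\cdot x-1$, which is Eq.~\eqref{eq:pack}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:entropy}]
We may assume $\mu>0$. Let $\mathbf T$ be uniform on $F^{-1}(1)$, and let $\pi_g=\Pr[g\in\mathbf T]$. A fraction $\lambda=M/(2(M+1))\le1/2$ of the sets in $\cT$ contain any given $g$. Therefore
\[
\alpha_g=\frac{\mu\pi_g}\lambda\ge2\mu\pi_g,\qquad
\beta_g=\frac{\mu(1-\pi_g)}{1-\lambda}\le2\mu.
\]
Call $g$ \emph{bad} if $\pi_g<1/4$. The term $(\beta_g-4\alpha_g)^+$ vanishes unless $g$ is bad, and it never exceeds $2\mu$.

We bound the number of bad indices. Since $M$ is even, $|\cT|=\binom{M+1}{M/2}$ is a largest binomial coefficient of order $M+1$. Thus $|\cT|\ge2^{M+1}/(M+2)$. Let $\mathrm{H}_2$ be the binary entropy function. The entropy of $\mathbf T$ is $\log(\mu|\cT|)$, and by subadditivity it is at most $\sum_g\mathrm{H}_2(\pi_g)$. It follows that
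\[
\sum_{g=0}^M\big(1-\mathrm{H}_2(\pi_g)\big)\le\log\frac{M+2}\mu.
\]
Every term on the left is nonnegative, and a bad index contributes more than $1-\mathrm{H}_2(1/4)>1/6$. So at most $6\log((M+2)/\mu)$ indices are bad.

Finally, $\mu\log(\delta/\mu)\le\delta$ for every $\delta>0$. Taking $\delta=2^{-3L}$ and using Eq.~\eqref{eq:params}, we have $\mu\log((M+2)/\mu)\le9L\mu+2^{-3L}$. Consequently,
\[
\frac1{M+1}\sum_{g=0}^M(\beta_g-4\alpha_g)^+\le\frac{12}{M+1}\big(9L\mu+2^{-3L}\big)\le\frac\mu{8RL}+2^{-3L},
\]
where the last inequality holds because $M=2^{11}RL^2$.
\end{proof}

\end{document}
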